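# THE ONSET OF DENSITY WAVES IN A LATTICE BOLTZMANN MODEL FOR GRANULAR FLOW

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when density waves form in the Lattice Boltzmann Model of Flekkøy and Herrmann, in the regime of weak gravity and a steep viscosity law. The threshold for long waves is obtained in closed form for every pipe width. For wide pipes we prove that no other instability comes first, and we find the threshold for all pipe lengths. The bifurcation is subcritical, so the density contrast sets in with a jump. Above the threshold it persists for almost every initial state.

PACS numbers: 47.11.-j, 47.20.Ky, 45.70.Mg

## 1. Introduction

Grains falling through a pipe tend to gather into dense and dilute regions. Flekkøy and Herrmann [1] reproduced this with a Lattice Boltzmann Model (LBM) whose viscosity rises with density at a slope $\gamma$. In their simulations a weak disturbance died out for $\gamma<3.75$, while a steeper law turned it into a large wave moving upstream. They explained this qualitatively and doubted that linear stability theory would be of use.

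Two questions remain: 1. How does the threshold depend on the pipe and the fluid? 2. What happens when it is crossed?

For granular flow these questions have been approached through one-dimensional equations with an assumed wall friction [2], and through numerical spectra of kinetic-theory equations [3,4]. The closest rigorous work concerns the compressible Navier–Stokes equations with constant viscosity. Kagei and Nishida found a long-wave instability of supersonic Poiseuille flow [5] and travelling waves bifurcating from it [6]. Yang and Zhang proved instability at large Reynolds number [7]. For LBMs of constant viscosity there are exact channel flows [8], numerical stability studies of shear flows [9], and proofs of stability and convergence [10,11]. We know of no derivation of the threshold, or of the type of transition, for the model of [1].

We answer both questions for the discrete model itself. The instability occurs at arbitrarily small Mach and Reynolds numbers. Its mechanism resembles that of roll waves, and section 4 follows the long-wave method used for those [12].

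Section 2 defines the model and section 3 treats the damping caused by the walls. Section 4 gives the long-wave threshold, section 5 the threshold of finite pipes, and section 6 the nonlinear behavior.

## 2. Description of the model

The pipe consists of $H\ge2$ rows $y=1,\dots,H$ of a triangular lattice, with period $L$ in the direction $x$ of gravity. The unit vectors $\vec c_1,\dots,\vec c_6$ are counted counterclockwise from the $x$ axis. Direction $i$ changes $x$ by $c_i$ and the row by $d_i\in\{0,\pm1\}$. Collision and forcing are those of [1]:

$$N_i^*=N_i-\omega(N_i-N_i^{eq})+\tfrac13\rho g c_i,\qquad N_i^{eq}=\tfrac\rho6\big(1+2\vec u\cdot\vec c_i+4(\vec u\cdot\vec c_i)^2-2\vec u^{\,2}\big).\tag{1}$$

Here $\rho=\sum N_i$, $\rho\vec u=\sum\vec c_iN_i$ and $1/\omega=\frac12+4\nu(\rho)$. Each population then moves to the neighboring site. At the walls we use the bounce-back rule of [1]: a population spends one step on a wall site and returns reversed.

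The viscosity is $\nu=\nu_0+\gamma(\rho-\bar\rho)$, cut off at $\nu_{min}\in(0,\nu_0)$. We add a cut-off $\nu_{max}>\nu_0$, which matters only for global statements. Neither cut-off is to equal $1/8$. Put

$$\varepsilon=\frac{\nu_0}{\gamma\bar\rho},\qquad \beta=\frac g\varepsilon,\qquad\Lambda=4\nu_0,\qquad N_i=\frac{\bar\rho}6(1+\varepsilon f_i).$$

We fix the total mass by requiring all $f_i$, including those on the walls, to sum to zero. Let $r=\frac16\sum_if_i$. Let $P$ be the orthogonal projection on the span of $1,c_i,d_i$, and let $Q=1-P$. Then

$$f^*=f-\omega(r)Qf+2\beta c+O(\varepsilon),\tag{2}$$

and $4\nu=\Lambda_r:=\Lambda(1+r)$ between the cut-offs. The last term of (2) carries no mass.

We study small $\varepsilon$ at fixed $\beta$. The simulations of [1] have $\varepsilon\approx1/75$. Until section 6 we set $\varepsilon=0$. The model is then still nonlinear, through $\omega(r)$.

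As in [13], it helps to use $n=f^*-f$ and $\phi=(f+f^*)/2$, which satisfy $Q\phi=-\Lambda_rQn$. We split each vector into parts even and odd under $c_i\to-c_i$, and list its components in the directions $(1,2,6)$:

$$\begin{aligned}\phi_{even}&=r(1,1,1)+v(0,1,-1)-\Lambda_rT(2,-1,-1),& n_{even}&=T(2,-1,-1),\\ \phi_{odd}&=u(2,1,1)-\Lambda_r[S(0,1,-1)+G(1,-1,-1)],& n_{odd}&=\beta(2,1,1)+S(0,1,-1)+G(1,-1,-1).\end{aligned}\tag{3}$$

Let $\Delta$ and $A$ be the difference and the average of two adjacent rows. For a component proportional to $e^{st+px}$, put $h_i=2\tanh\frac12(s+pc_i)$. Propagation is equivalent to

$$n_i=h_i\phi_i\quad(d_i=0),\qquad d_i\Delta\phi_i-An_i+h_i\big(A\phi_i-\tfrac14d_i\Delta n_i\big)=0\quad(d_i\ne0).\tag{4}$$

If $i$ points into a wall and $-i$ is the opposite direction, then

$$e^{2s}(\phi-n/2)_{-i}=(\phi+n/2)_i.\tag{5}$$

Every link thus gives an equation $e^mf_{end}=f^*_{start}$, with $m=s+pc_i$, or $m=2s$ at a wall. Since collisions conserve mass, $\sum_{links}\tanh(m/2)(f^*_{start}+f_{end})=0$. Up to terms of third order in $s,p$ this reads

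$$6\sum_y(sr+pu)+s\sum_i(1-pc_i)W_i=0.\tag{6}$$

The second sum runs over the four wall links, and $W_i$ is the mean of the outgoing and returning populations.

## 3. The effects of the walls

**Lemma 1.** *Set $\beta=0$ and let $\omega$ be any function of site and time with values in a fixed compact subset of $(0,2)$. Then states of zero mass decay exponentially, uniformly in that function.*

*Proof.* We use the energy method of [10]. Propagation is a permutation, and a collision lowers $\sum f_i^2$ by $\omega(2-\omega)|Qf|^2$. By compactness it suffices to exclude a nonzero state of zero mass with $Qf=0$ during as many steps as there are variables. Such states form a subspace invariant under propagation and translation. If it is nonzero, it contains a mode $z^te^{ikx}$ with $|z|=1$ and $-\pi<k\le\pi$.

Write $F=f_2(1)$ and $F'=f_3(1)$. Starting from the lower wall, propagation gives

$$f_2(y)=Fe^{-ik(y-1)/2}z^{1-y},\qquad f_5(y)=Fe^{-ik(y-1)/2}z^{1+y}.\tag{7}$$

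The same holds for $f_3,f_6$, with $F'$ and $-k$. Since $Qf=0$,

$$2r(y)=z(z^y+z^{-y})Fe^{-ik(y-1)/2}=z(z^y+z^{-y})F'e^{ik(y-1)/2},\qquad 4u(1)=(1-z^2)(F-F').$$

Also $f_{1,4}=r\pm2u$ and $(ze^{\pm ik}-1)f_{1,4}=0$. So if $f_1$ and $f_4$ are both nonzero on some row, then $z^2=1$.

If $F\neq F'$, row 1 gives $z^2=-1$ and $f_1=-f_4\ne0$, which is impossible. If $F=F'=0$, the mode vanishes. Let $F=F'\ne0$. If $z^2+z^{-2}=0$, then $f_1=f_4\neq0$ on row 1, again impossible. Otherwise row 2 gives $k=0$ and $r(2)\ne0$, hence $z=1$. The mode is then a nonzero constant, and its mass is not zero. ∎

Now restore gravity, and define

$$Y=y-\tfrac{H+1}2,\qquad J=\tfrac{H^2-1}4,\qquad\kappa=\tfrac{3\beta}\Lambda,\qquad\mu=2\Lambda\beta,\qquad e=\tfrac\kappa2(Y^2-J).$$

Substitution in (4) and (5) gives the steady flow $f^0$ (compare [8]):

$$r=v=T=0,\qquad u=\mu-e,\qquad S=-\kappa Y,\qquad G=-2\beta.\tag{8}$$

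A perturbation of it obeys

$$Pn=0,\qquad Q\phi=-\Lambda(n+rb),\tag{9}$$

where $b=-\kappa Y(0,1,-1)-2\beta(1,-1,-1)$ is odd.

We write perturbations as $z^te^{ikx}$, so that $z=e^s$ and $p=ik$. At $k=0$ the term $rb$ only feeds the even part into the odd part. The spectrum is therefore the same as without gravity. By Lemma 1, the mass gives a simple eigenvalue $z=1$, and all other eigenvalues at $k=0$ lie inside the unit circle.

## 4. Long density waves

Put $\theta=3H/(3H+2)$, $\alpha=J-2\Lambda^2$ and

$$K=\theta\alpha\,[J(12J+1)-60\Lambda^4]+\Lambda^2J(4J-3)+5\Lambda^2(1-\theta)\alpha\,[2\Lambda^2-(2-\theta)\alpha].$$

**Theorem 1.** *For every $H\ge2$, $\Lambda>0$ and $\beta\geq 0$, the mass eigenvalue continues as $\ln z=iks_1-Dk^2+O(k^3)$, where*

$$s_1=\frac{\theta\alpha\beta}\Lambda,\qquad D=\frac\theta{2\Lambda}\Big(J+2\Lambda^2-\frac{K\beta^2}{5\Lambda^2}\Big).\tag{10}$$

*Long waves travel upstream when $\alpha\beta>0$. If $K>0$, they decay for $\beta<\beta_c$ and grow for $\beta>\beta_c$, with*

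$$\beta_c=\frac{\gamma_c\bar\rho g}{\nu_0}=\Lambda\sqrt{\frac{5(J+2\Lambda^2)}K}.\tag{11}$$

The condition $K>0$ holds whenever $J\ge4\Lambda^2$. The three terms of $K$ are then at least $6\alpha J^2$, $0$ and $-\alpha J^2$.

*Proof.* The eigenvalue is simple, so it and its eigenvector are analytic in $p$. The eigenvector is symmetric about the axis of the pipe. Write $s=s_1p+Dp^2+\dots$, and let $\langle\cdot\rangle$ be the average over rows.

At order zero the eigenvector is the derivative of the steady flow with respect to the density:

$$\phi_{even}=(1,1,1),\quad\phi_{odd}=(3\mu+2e,e,e),\quad n_{even}=0,\quad n_{odd}=(0,\kappa Y,-\kappa Y).$$

Here $u=e+\mu$ and $W_i=1$. Since $\langle Y^2\rangle=J/3$, eq. (6) gives $s_1=-\theta\langle e+\mu\rangle=\theta\kappa\alpha/3$, as claimed.

From now on $r,T,u,S,G$ denote the coefficients of $p$. By (9), the odd part of $\phi$ at this order is $(2\psi+3\chi,\psi+\Pi,\psi-\Pi)$, where

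$$\chi=\mu r-\Lambda G,\qquad\psi=u-\chi,\qquad\Pi=\Lambda(\kappa Yr-S).$$

Eq. (4) gives

$$2T=s_1+3\mu+2e,\qquad G=1+s_1(3\mu+2e),\qquad\Delta(r+\Lambda T)=0,$$

$$\Delta\psi=AS,\qquad\Delta\Pi=-AG-s_1(Ae-\kappa/4)-\tfrac12 .$$

Eq. (5) gives $2\psi\pm S=0$ on the top and bottom rows. Summation by parts then yields $\langle\psi\rangle=-\langle YS\rangle$. By symmetry $\Pi$ is odd in $Y$, so

$$\Pi=-\tfrac12s_1\kappa(Y^3-3JY)-3(\mu s_1+\tfrac12)Y.$$

We normalize the eigenvector by $r=-\Lambda T$. Then $\sum W_i$ has no term of order $p$, and (6) at order $p^2$ becomes

$$D=-\theta\langle s_1r+u\rangle=\theta\Big[\Lambda\langle G\rangle-\frac{\langle Y\Pi\rangle}\Lambda+\Lambda\big\langle(s_1+\mu-\kappa Y^2)T\big\rangle\Big].$$

With $\langle Y^4\rangle=J(3J-1)/15$, the three averages are

$$\langle G\rangle=1+s_1(3\mu-\tfrac23\kappa J),\qquad\langle Y\Pi\rangle=\tfrac1{30}s_1\kappa J(12J+1)-J(\mu s_1+\tfrac12),$$

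$$\big\langle(s_1+\mu-\kappa Y^2)T\big\rangle=-\tfrac{\kappa^2}{90}J(4J-3)-\tfrac{\kappa^2}{18}(1-\theta)\alpha\,[2\Lambda^2-(2-\theta)\alpha].$$

Inserting $\mu=2\Lambda^2\kappa/3$ and $\kappa=3\beta/\Lambda$ gives (10). ∎

## 5. Pipes of finite length

Let $c_s=1/\sqrt2$ be the speed of sound and $t_*=3H^2/(4\Lambda)$ the viscous time across the half-width. Define

$$\sigma=st_*,\qquad q=kc_st_*,\qquad q_L=2\pi c_st_*/L,\qquad B=\beta t_*/c_s .$$

We need the plane analogue of Womersley's impedance [14]:

$$Z(\sigma)=\frac\sigma{1-\tanh\sqrt\sigma/\sqrt\sigma}=3+\sigma+2\sum_j\frac\sigma{\sigma+\lambda_j}.\tag{12}$$

The $\sqrt{\lambda_j}$ are the positive roots of $\tan x=x$, so $\lambda_1>20$ and $\sum1/\lambda_j=1/10$. The sum in (12) comes from the logarithmic derivative of $x\cosh x-\sinh x=\frac13x^3\prod(1+x^2/\lambda_j)$.

For $\Omega\ge0$ put

$$X=\mathrm{Re}\,Z(i\Omega)=3+2\sum_j\frac{\Omega^2}{\lambda_j^2+\Omega^2},\qquad V_0^{-2}=\frac{\mathrm{Im}\,Z(i\Omega)}\Omega=1+2\sum_j\frac{\lambda_j}{\lambda_j^2+\Omega^2}.$$

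Define a curve $\mathcal B(q)$ by

$$q=\Omega/V_0,\qquad\mathcal B=V_0X.\tag{13}$$

The quantities $X$, $V_0$ and $q^2$ all have positive derivatives with respect to $\Omega^2$. Hence $d\mathcal B/d(q^2)>0$, and $\mathcal B$ rises from $\sqrt{15/2}$ to infinity. The speed $V_0$ rises from $\sqrt{5/6}$ to 1.

**Theorem 2.** *Fix $\Lambda$ and $B_*>\sqrt{15/2}$, and define $q_*$ by $\mathcal B(q_*)=B_*+1$. For all large $H$ there is a strictly increasing function $\mathcal B_H=\mathcal B+O(1/H)$ on $[0,q_*]$, extended by $+\infty$ beyond, such that for every $L$ and $0\le B\le B_*$:*

*(a) If $B<\mathcal B_H(q_L)$, all perturbations of zero mass decay exponentially in the linearized model.*

*(b) If $B>\mathcal B_H(q_L)$, some mode grows. Every growing mode travels upstream.*

*(c) $\mathcal B_H(0)=\beta_ct_*/c_s$ exactly. Thus, in this range of $B$, pipes of all lengths are linearly stable if and only if $\beta\le\beta_c$.*

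The main task is to rule out all other modes of the lattice.

**Lemma 2.** *For fixed $\Lambda$, bounded $B$ and large $H$, every eigenvalue with $|z|\ge1$ and $|k|\le\pi$ satisfies $|z-1|+|k|\le C/H^2$.*

*Proof.* Let $\|f\|^2=\langle|f|^2\rangle$. Propagation gives $\|f^*\|\geq|z|\,\|f\|$, while $|f^*|^2-|f|^2=2\,\mathrm{Re}\,\phi\cdot\bar n$. By (9),

$$(|z|^2-1)\|f\|^2+2\Lambda\|n\|^2\le-2\Lambda\,\mathrm{Re}\langle r\,b\cdot\bar n\rangle.\tag{14}$$

If $r\equiv0$, then $|z|=1$ and $Qf=0$, and the proof of Lemma 1 gives $f=0$. So we may normalize $\|r\|=1$. As $b=O(1/H)$, we obtain $\|n\|,\|Qf\|=O(1/H)$ and $|z|-1=O(H^{-2})$. In particular $n$ and $Qf$ tend to zero uniformly in $y$.

*Step 1: $f$ is uniformly bounded.* Since $\sum_y|n|\le C$, eq. (7) holds with an error $O(1)$. From $f_2+f_5=2r+O(|Qf|)$ we get $|F|\,\|z^y+z^{-y}\|\le C$. The identity $(z^y+z^{-y})^2-(z^{2y}+z^{-2y})=2$ bounds this norm from below. So $F$ is bounded, and likewise $F'$. The four oblique populations are then bounded, and they determine $Pf$.

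*Step 2: $|z-1|+|k|=O(1/H)$.* Multiply $Pf$ by $\min(y-1,H-y)/H$ and extend it by zero. Call the result $\tilde f$. By step 1, $\|\tilde r\|$ is bounded below, and $\tilde f$ solves the free propagation equations on all rows with an error $E$ of norm $O(1/H)$. A Fourier transform in $y$ gives

$$(ze^{i\vartheta_i}-1)\hat f_i=\hat E_i,\qquad\vartheta_i=kc_i+\vartheta d_i .$$

We claim that $|z-1|+|k|\le C\delta$ at each $\vartheta$ with $\hat r\ne0$, where $\delta=|\hat E|/|\hat r|$. Only small $\delta$ matters.

No three vertices of a hexagon are collinear, so any three $\hat f_i$ determine $\hat r$. Therefore at least four of them exceed a fixed multiple of $|\hat r|$, and $ze^{i\vartheta_i}=1+O(\delta)$ for those four directions. Two of these are opposite, so $z=\pm1+O(\delta)$. The four directions meet at least two lattice axes, and on these $e^{i\vartheta_i}=\pm1+O(\delta)$ with the same sign. On the third axis $e^{i\vartheta_i}=1+O(\delta)$, because $\vartheta_1+\vartheta_3+\vartheta_5=0$.

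With the lower sign, both $\hat f_i$ on the third axis are $O(|\hat E|)$. So is their mean $\hat r$, which contradicts the smallness of $\delta$. The upper sign gives the claim, and Parseval's identity completes the step.

*Step 3: the density becomes uniform.* Suppose the lemma fails along a sequence $H\to\infty$. Pass to a subsequence with $H(z-1)\to\zeta$ and $Hk\to\xi$. As functions of $y/H$, the oblique populations are bounded in the Sobolev space $H^1(0,1)$. So we may assume that $f$ converges uniformly to an equilibrium state with $r\not\equiv0$. By (5), this state has $u=v=0$ at both walls.

Moreover $Hn_i$ converges weakly to $(\zeta+i\xi c_i+d_i\partial)f_i$. The condition $Pn=0$ gives

$$\zeta r+i\xi u+\tfrac23v'=0,\qquad\zeta u+\tfrac i2\xi r=0,\qquad\zeta v+r'=0 .$$

If $\zeta\ne0$ and $\xi\ne0$, then $r$ solves a linear second-order equation with $r=r'=0$ at a wall, so $r\equiv0$. If $\zeta\ne0$ and $\xi=0$, then $u=0$ and the limit of $Hn$ is even. Since $b$ is odd, (14) multiplied by $H^2$ gives $\|Hn\|\to0$. Direction 1 then gives $\zeta r=0$. Both cases are impossible. Hence $\zeta=\xi=0$, and $r$ is a nonzero constant.

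*Step 4.* Put $\delta=|z-1|+|k|$, so that $H^2\delta\to\infty$. We may assume $(z-1,k)/\delta\to(\zeta',\xi')\ne0$. Test $\sum_ic_in_i=0$ against a smooth function of $y/H$ supported in $(0,1)$, and sum by parts. The terms caused by shifting rows are $O(H^{-2})$, because $\sum c_id_if_i$ is a component of $Qf$. Dividing by $\delta$ gives $\zeta'u+\frac i2\xi'r=0$.

At a wall this forces $\xi'=0$. The mass balance (6) gives $\zeta'r+i\xi'\langle u\rangle=0$, so $\zeta'=0$ too. This is a contradiction. ∎

*Proof of Theorem 2.* By Lemma 2 we may take $s,p,\beta=O(H^{-2})$. We keep the nonlinear terms for use in section 6, letting $s$ and $p$ act on each harmonic. Scale $r,u=O(1)$ and $v,S=O(1/H)$. The horizontal equations in (4) give

$$2T=sr+2pu+O(H^{-4}),\qquad G=2su+pr-2\beta+O(H^{-4}).$$

The oblique equations then become

$$\begin{aligned}\Delta r&=O(H^{-2}),&\Delta v&=-\tfrac32(sr+pu)+O(H^{-3}),\\ \Delta u&=S+O(H^{-2}),&\Delta(\Lambda_rS)&=3(su+\tfrac12pr-\beta)+O(H^{-3}).\end{aligned}\tag{15}$$

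At the walls, (5) gives $Hv=O(1/H)$ and $u=O(1/H)$.

For the variables $(r,Hv,u,H\Lambda_rS)$, eq. (15) is Euler's method with step $1/H$ and local error $O(H^{-2})$. Measure $t$, $x$ and $u$ in units of $t_*$, $c_st_*$ and $c_s$, and put $\eta=2Y/H$. In the limit, $r$ is independent of $\eta$ and

$$r_t+\langle u\rangle_x=0,\qquad u_t+r_x=(1+r)u_{\eta\eta}+B,\qquad u(\pm1)=0.\tag{16}$$

Linearize (15) about (8). Start from the two-dimensional space of solutions that satisfy the lower wall conditions. The upper wall conditions give a $2\times2$ determinant $\mathcal E_H(\sigma,q,B)$. All eliminations are analytic and invertible, so the zeros of $\mathcal E_H$ are the eigenvalues, with their multiplicities. By the discrete Gronwall inequality, $\mathcal E_H$ converges at the rate $1/H$, uniformly on bounded complex sets, to the corresponding determinant for (16).

The linearization of (16) is $\sigma u-u''=-(iq+B)r$ and $\sigma r+iq\langle u\rangle=0$. The first equation gives $\langle u\rangle=-(iq+B)r/Z$. So the limit determinant is a constant multiple of

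$$\frac{\sinh2\sqrt\sigma}{\sqrt\sigma\,Z(\sigma)}\,\big[\sigma Z(\sigma)+q^2-iqB\big].\tag{17}$$

The prefactor is analytic and nonzero for $\mathrm{Re}\,\sigma>-2$.

We now count the zeros with $\mathrm{Re}\,\sigma\ge0$. They are bounded when $q$ and $B$ are, and $\mathrm{Re}\,Z\ge3$ in this half-plane. For $q=0$ the only one is the simple zero $\sigma=0$. It continues as

$$\sigma=\tfrac i3qB+\big(\tfrac2{45}B^2-\tfrac13\big)q^2+O(q^3).$$

For $q>0$ and $B=0$ there is none, since $\mathrm{Re}(Z+q^2/\sigma)>0$. As $B$ increases, a zero can lie on the imaginary axis only at the point $\sigma=i\Omega$ given by (13). There the derivative

$$m_1+im_2:=(\sigma Z)'=3+2\sigma+2\sum_j\Big(1-\frac{\lambda_j^2}{(\sigma+\lambda_j)^2}\Big)$$

satisfies

$$0<m_1\le3X-6,\qquad m_2\ge2\Omega.\tag{18}$$

Hence the zero is simple, and $d\sigma/dB=iq/(m_1+im_2)$ has a positive real part. So there is no zero for $B<\mathcal B(q)$ and exactly one for $B\ge\mathcal B(q)$. It cannot be real, so $\mathrm{Im}\,\sigma>0$.

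By Rouché's theorem, near the parameter set $\{q=0\}\cup\{B\ge\mathcal B(q)\}$ the function $\mathcal E_H$ has one analytic branch of zeros $\sigma_H=\sigma+O(1/H)$. The same estimate holds for derivatives. There are no other zeros with $\mathrm{Re}\,\sigma\ge0$ in the region left by Lemma 2.

Mass conservation gives $\sigma_H=0$ at $q=0$, and $q\to-q$ conjugates $\sigma_H$. Therefore $\mathrm{Re}\,\sigma_H/q^2$ and $\mathrm{Im}\,\sigma_H/q$ are analytic in $(q^2,B)$, and they converge together with their derivatives. The limit of the first vanishes exactly on $B=\mathcal B(q)$. It has a positive $B$-derivative there, including at $q=0$.

The implicit function theorem now gives $\mathcal B_H$, with $d\mathcal B_H/d(q^2)>0$. The smallest wave number $q_L$ thus becomes unstable first, which proves (a) and the first part of (b). Growing modes have $\mathrm{Im}\,\sigma_H/q>0$, so they move upstream. At $q=0$ the function $\mathrm{Re}\,\sigma_H/q^2$ equals $-D/(c_s^2t_*)$, which proves (c). ∎

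The parameters of [1] correspond to $H=63$, $\Lambda\approx1$, $\bar\rho=3$ and $g=3.33\times10^{-5}$. Evaluating (11) and (13) by hand gives:

| $L$ | $\infty$ | 512 | 256 |
|---|---|---|---|
| $\gamma_c$ | 1.6 | 2.6 | 3.4 |

The last value is within about ten percent of the reported 3.75, although [1] does not say which of its two lengths that figure refers to. The comparison is only indicative, since we have not bounded the corrections at these values of $H$ and $\varepsilon$.

## 6. Waves of finite amplitude

We return to the full model (1). For small $\varepsilon$, the implicit function theorem and section 3 give a steady $x$-independent flow $f^0+O(\varepsilon)$. Let $\mathcal A(t)$ be the largest difference of $r$ between two sites of the same row. The physical density contrast along the pipe is $\nu_0\mathcal A/\gamma$.

**Theorem 3.** *Let $H\geq2$, $L$, $\Lambda$ and $\beta$ be such that (8) has an eigenvalue outside the unit circle. There is $\delta>0$ with the following property. For any ball of initial states of zero mass, and all sufficiently small $\varepsilon$, every orbit starting in the ball is bounded, and almost every one satisfies $\limsup_{t\to\infty}\mathcal A(t)\ge\delta$.*

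*Proof.* Regard $\omega$ along an orbit as a given field, and the other terms of (2) as forcing. By Lemma 1 and induction in $t$, the orbit stays bounded if $\varepsilon$ is small. It eventually enters a ball that does not depend on the initial one.

Suppose $\mathcal A(t)\le\delta$ for all large $t$. At a cost $O(\delta)$ in the forcing, we may replace $\omega$ by a field independent of $x$. The unforced step then commutes with the projection on odd $x$-independent states, and gravity is such a state. By Lemma 1 the complementary part of $f$, which includes $r$, is eventually $O(\delta+\varepsilon)$. So $\omega=\omega(0)+O(\delta+\varepsilon)$, and Lemma 1 applied once more gives $f-f^0=O(\delta+\varepsilon)$.

Split the linearization at $f^0$ into its expanding subspace and the complementary invariant subspace, and use adapted norms. There is a neighborhood $\mathcal N$ of $f^0$, independent of small $\varepsilon$, in which two orbits separate exponentially whenever their difference lies mainly in the expanding subspace. The points whose orbits stay in $\mathcal N$ therefore lie on a Lipschitz graph over the complement. This is a null set.

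Preimages of null sets are null, an observation used similarly in [15]. Indeed, the collision is piecewise smooth and is triangular in the variables $(\rho,\rho\vec u,Qf)$. Its Jacobian at a site is $(1-\omega)^3$, which vanishes only on the null set where $\nu=1/8$.

So almost no orbit remains in $\mathcal N$ from some time on. For small $\delta$ and $\varepsilon$, every orbit with $\limsup\mathcal A<\delta$ does remain there. ∎

**Theorem 4.** *Fix $\Lambda$, $0<q_1<q_2$ and $B_*>\mathcal B(q_2)$. Let $H$ be large, let $q_L\in[q_1,q_2]$, and then let $\varepsilon$ be small. There is a threshold $B_c=\mathcal B_H(q_L)+O(\varepsilon)$ such that:*

*(a) For $0\le B<B_c$ the steady flow is asymptotically stable.*

*(b) For $B$ slightly below $B_c$ there is an unstable invariant closed curve. On it, a density wave of wavelength $L$ and amplitude of order $(B_c-B)^{1/2}$ moves upstream.*

*(c) The conclusion of Theorem 3 holds for all $B_c\le B\le B_*$ with one and the same $\delta>0$.*

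*Proof.* By section 5, a simple pair $z,\bar z$ crosses the unit circle transversally, while all other eigenvalues are inside. Since $\arg z$ is small and nonzero, $z^l\ne1$ for $1\le l\le4$. These properties persist for small $\varepsilon$, which gives (a).

On the center manifold the map has the normal form $a\mapsto a(z+C_3|a|^2)+O(|a|^4)$. If $\mathrm{Re}(C_3/z)>0$, the Neimark–Sacker theorem [16] gives a repelling invariant curve on the stable side of the threshold. This is (b).

The same sign gives (c). For $B$ at or slightly above $B_c$, the modulus $|a|$ grows strictly throughout a fixed punctured neighborhood of zero. Orbits that remain in a fixed neighborhood $\mathcal N$ must then lie on the strong stable manifold, which has codimension two. The proof of Theorem 3 applies with this $\mathcal N$, and compactness covers the rest of the interval.

It remains to find the sign. By continuity we may take $\varepsilon=0$.

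*Reduction to (16).* Seek a travelling wave as a formal series in its amplitude $a$, up to third order, with $B=\mathcal B_H+B_2a^2$. The normal form gives $B_2=-\mathrm{Re}(C_3/z)/\partial_B\ln|z|$. So we must show $B_2<0$.

At each order, (15) is a linear recurrence whose source is built from lower orders. Three limit problems occur, and each is uniquely solvable:

- At order $a^2$, the second harmonic is solvable because (17) does not vanish at $(2i\Omega,2q)$.
- At order $a^2$, the mean is solvable once the total mass replaces the redundant wall condition on $v$.
- At order $a^3$, the first harmonic determines $B_2$ and the frequency shift, because $m_2\neq0$.

Hence, as $H\to\infty$, $B_2$ converges uniformly on $[q_1,q_2]$ to its value for (16).

*Computation of $B_2$.* For functions of $\xi=t+x/V$, the first equation of (16) says that $Vr+\langle u\rangle$ is constant. Introduce a new variable by $d\tau=(1+r)d\xi$, and put $1+w=1/(1+r)$. The second equation becomes

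$$u_\tau+r_\tau/V=u_{\eta\eta}+B(1+w).$$

Since $r$ has zero mean in $\xi$, the periods in $\xi$ and $\tau$ agree, and $w$ has zero mean in $\tau$. The Fourier coefficients in $\tau$, at the frequencies $l\Omega$ with $\Omega=qV$ and $l\neq0$, satisfy

$$M_lr_l+Bw_l=0,\qquad M_l=VZ(il\Omega)-il\Omega/V.\tag{19}$$

Insert $r=-w+w^2-w^3+\dots$ and $w_1=a$. To the required order,

$$w_2=\frac{a^2M_2}{M_2-B},\qquad M_1=B(1-a^2\Gamma),\qquad\Gamma=1-\frac{2B}{M_2-B}.$$

At the threshold, $B=VX$ and $M_2-B=V(R-iI)$, where

$$R=\mathrm{Re}[Z(2i\Omega)-Z(i\Omega)],\qquad I=\mathrm{Im}[2Z(i\Omega)-Z(2i\Omega)].$$

At fixed $q$ we have $dM_1/dV=m_1+im_2$. The real shifts $V_2a^2$ and $B_2a^2$ therefore satisfy $(m_1+im_2)V_2-B_2=-B\Gamma$. Solving,

$$B_2=B\Big[1-\frac{2X(R-Im_1/m_2)}{R^2+I^2}\Big].$$

By (12), $R=\sum a_j\lambda_j$ and $I=2\Omega\sum a_j$, with positive weights

$$a_j=\frac{6\lambda_j\Omega^2}{(\lambda_j^2+\Omega^2)(\lambda_j^2+4\Omega^2)}.$$

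So $R,I>0$, and $B_2<0$ is equivalent to

$$R+\frac{I^2}R<2X\Big(1-\frac IR\,\frac{m_1}{m_2}\Big).\tag{20}$$

*Proof of (20) for $X\le4.8$.* The Cauchy–Schwarz inequality gives

$$R+I^2/R\le\sum a_j(\lambda_j+4\Omega^2/\lambda_j)=3(X-3).$$

Also $I/R\le2\Omega/\lambda_1$. With (18) this gives $Im_1/(Rm_2)\le(3X-6)/20$. So (20) follows from $3X^2+4X<90$, which holds for $X\le4.8$.

*Proof of (20) for $\varrho:=\sqrt{\Omega/2}\ge3.5$.* Put $\zeta=(1+i)\varrho$. The bound $|1-\tanh\zeta|\le2/(e^{2\varrho}-1)$ gives

$$Z(i\Omega)=\zeta^2+\zeta+1+\frac1{\zeta-1}+E,\qquad|E|<0.02 .$$

Here $0<\mathrm{Re}\,(\zeta-1)^{-1}<0.136$ and $\mathrm{Im}\,(\zeta-1)^{-1}<0$, and both decrease in modulus as $\varrho$ grows. Applying this at $\Omega$ and $2\Omega$ gives

$$\varrho+0.98\le X\le\varrho+1.16,\qquad0.36\varrho\le R\le0.43\varrho,\qquad I\le0.61\varrho .$$

The left side of (20) is therefore below $1.4\varrho$. Further, $I/R<1.7$, and (18) gives $m_1/m_2\le(3\varrho-2.52)/(4\varrho^2)<0.163$. The right side thus exceeds $1.44\varrho$.

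Finally, $X$ is increasing and is below 4.8 at $\varrho=3.5$. The two cases cover every $\Omega>0$. ∎

Eq. (19) also fixes the speed of large waves in the limit equations (16). It holds for any smooth nonconstant periodic travelling wave, and with the cut-offs included if we put $1+w=\nu_0/\nu(r)$.

Since $w$ is a nonincreasing function of $r$, we have $\sum\mathrm{Re}\,M_l|r_l|^2\ge0$, and so $V>0$. Since $\oint w\,dr=0$, we have $\sum l\,\mathrm{Im}\,M_l|r_l|^2=0$. Thus $V^{-2}$ is a weighted mean of the numbers $V_0(l\Omega)^{-2}$. Whatever its amplitude, such a wave moves upstream at a speed between $\sqrt{5/6}\,c_s$ and $c_s$.

## 7. Conclusion

The density waves of [1] start from a linear instability, in which density-dependent wall friction amplifies sound travelling upstream. Eq. (11) is the exact long-wave threshold for any width with $K>0$. In wide pipes it is the true stability boundary, and eq. (13) describes how a finite length raises it. The transition is discontinuous: unstable waves exist below the threshold, and at or above it almost every orbit keeps returning to a contrast that does not shrink as the threshold is approached. This agrees with the abrupt growth seen in [1].

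The results have three limitations. We assumed smooth bounce-back walls. The nonlinear theorems require small $\varepsilon$, and Theorems 2 and 4 require large $H$, with no numerical bound on either. Finally, we have not determined the shape of the large wave that an orbit approaches, or shown that it is unique.
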